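\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[text={14.5cm,22cm},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bo}{\mathrm{Bo}}
\newcommand{\bo}{\mathrm{bo}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\ini}{\mathrm{in}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Thin film limits of the Muskat problem]{A short justification of the thin film approximations of the one-phase Muskat problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

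\begin{document}

\begin{abstract}
Bocchi and Gancedo showed that the one-phase unstable Muskat problem with surface tension is approximated by the thin film equation with error $O(\mu)$, and by a refined equation with error $O(\mu^{3/2})$, where $\mu$ is the shallowness parameter. We give a short, self-contained proof of both estimates. The flux is computed from one scalar equation for the complex velocity, and one contraction argument then yields existence, uniqueness and the error bound. The bound is uniform in time and applies to larger and rougher data. In the stable case we give conditions on the data for the rate $\mu^{3/2}$, and show that a bound on three derivatives is not enough.
\end{abstract}

\maketitle

\section{Introduction}

Consider a layer of viscous fluid in a porous medium, with an impermeable horizontal wall on one side and a dry region on the other. By Darcy's law its velocity is the gradient of a potential $\Phi$. Incompressibility makes $\Phi$ harmonic, while gravity and surface tension prescribe it on the free surface. This is the one-phase Muskat problem, which also describes a vertical Hele-Shaw cell. In the dimensionless variables of \cite[Section 2.1]{BG}, the wall is $z=-1$, the surface is $z=\eps\zeta(t,x)$ with $x\in\T=\mathbb R/2\pi\mathbb Z$, and
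\begin{equation}\label{muskat}
\begin{cases}
\partial_t\zeta+\dfrac1\eps\,\partial_x\displaystyle\int_{-1}^{\eps\zeta}\partial_x\Phi\,dz=0&\text{in }\T,\\[8pt]
\mu\,\partial_{xx}\Phi+\partial_{zz}\Phi=0&\text{for }-1<z<\eps\zeta,\\[4pt]
\Phi=\sigma\eps\zeta+\dfrac{\eps}{\Bo}\,\dfrac{\partial_{xx}\zeta}{(1+\eps^2\mu(\partial_x\zeta)^2)^{3/2}}&\text{on }z=\eps\zeta,\\[8pt]
\partial_z\Phi=0&\text{on }z=-1.
\end{cases}
\end{equation}
Here $\mu\in(0,1)$ is the shallowness parameter, $\eps\in(0,1]$ the nonlinearity parameter and $\Bo>0$ the Bond number. We have $\sigma=1$ in the unstable case, where the fluid hangs from the wall, and $\sigma=-1$ in the stable case. For small $\mu$ one replaces \eqref{muskat} by
\begin{equation}\label{model}
\partial_t\zeta+\partial_x\Big((1+\eps\zeta)\big(\sigma\partial_x\zeta+\tfrac1\Bo\partial_{xxx}\zeta\big)\Big)+\chi\sigma\tfrac\mu3\,\partial_{xx}\big((1+\eps\zeta)^3\partial_{xx}\zeta\big)=0 .
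\end{equation}
This is the classical thin film equation for $\chi=0$, and the refined equation of \cite{BG} for $\chi=1$. The latter is intended for the regime $1/\Bo=\sqrt\mu/\bo$ with $\bo$ fixed.

\subsection{Previous results}
For Darcy flow driven by surface tension alone, the lubrication limit was justified by Giacomelli and Otto \cite{GO} with variational methods, by Matioc and Prokert \cite{MP} for smooth positive films, and by Kn\"upfer and Masmoudi \cite{KM} in the presence of a contact point. Thin film systems were studied in Wiener spaces by Bruell and Granero-Belinch\'on \cite{BrG}. In these spaces, Gancedo, Granero-Belinch\'on and Scrobogna \cite{GGS} constructed small global solutions of \eqref{muskat} in the unstable case.

The estimates we reprove are due to Bocchi and Gancedo \cite{BG}. They expand the potential and estimate the remainder through a second order elliptic problem with variable coefficients, separately for each model. They conclude by Gronwall's inequality. Their argument uses the existence theorem of \cite{GGS}, and also a version of it with two more derivatives, which they state without proof.

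\subsection{Main results}
Let $\A^s_\lambda$ be the Wiener space with norm $|v|_{s,\lambda}=\sum_n(1+|n|)^se^{\lambda|n|}|\widehat v(n)|$. Given $\nu\ge0$, we measure errors by
\[
E_a(v)=\sup_{t\ge0}|v(t)|_{0,\nu t}+\frac a{64}\int_0^\infty|v(t)|_{4,\nu t}\,dt .
\]
Write $b=1/\Bo$, and let $\zeta^\MU$ and $\zeta^\app$ solve \eqref{muskat} and \eqref{model} with the same zero-mean datum $\zeta_\ini$. Suppose that $\sigma=1$ and
\begin{equation}\label{small}
|\zeta_\ini|_{1,0}<\min\big\{\tfrac1{3120\,\eps},1\big\}(1-\Bo)\sqrt\mu .
\end{equation}
Theorems 4 and 5 of \cite{BG} state that
\begin{equation}\label{BGest}
\begin{aligned}
E_{b-1}(\zeta^\MU-\zeta^\app)&\le C\mu&&\text{if }\chi=0,\\
E_{b+\mu/3-1}(\zeta^\MU-\zeta^\app)&\le C\mu^{3/2}&&\text{if }\chi=1,\ b=\sqrt\mu/\bo,\ \mu\ge\mu_0,
\end{aligned}
\end{equation}
with $C$ independent of $\mu$. There the time interval is bounded, $\zeta_\ini\in\A^3_0$, and the Muskat solution is provided for $\nu<\sqrt\mu\,(b-1)/16$.

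We prove \eqref{BGest} in Theorems \ref{thm:first} and \ref{thm:second}, for all times and without assuming $\zeta_\ini\in\A^3_0$. Both follow in a few lines from Theorem \ref{thm:main}, whose smallness condition does not shrink as $\mu\to0$. The stable case is Theorem \ref{thm:stable}. Its hypotheses differ from those of \cite[Theorem 7]{BG}, and Remark \ref{rem:sharp} explains why a change is needed.

The proof rests on two observations. First, on a fixed strip the complex velocity solves a scalar equation that is affine in the surface. It is solved by a geometric series, which gives both the models and explicit bounds on the Fourier symbols of \eqref{muskat}. Second, at frequency $n$ the defect of the model, divided by the dissipation of \eqref{muskat}, is at most of size $\min\{\mu n^2,\sqrt\mu|n|\}$. This is below the weight $\max\{1,\sqrt\mu|n|\}$ in which we construct the solution, so no higher regularity has to be propagated. The proof uses no estimate from \cite{BG} or \cite{GGS}, and no elliptic theory beyond variational solutions of Laplace's equation.

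Several ingredients are borrowed. The depth-averaged formulation, and the plan of inserting the Muskat solution into the model, come from \cite{BG}. Wiener norms that are $L^1$ in the vertical variable appear in \cite{GGS}, the reflected strip in \cite{MP}, and norms adapted to the thickness in \cite{MP,KM}. Power series in the surface are standard for the Dirichlet--Neumann operator \cite{CS}, and estimating them recursively on a flattened domain is the method of Nicholls and Reitich \cite{NR}. The long wave expansion of the flux and the use of the complex potential are classical for water waves, see \cite{La,Cl}. Contraction in Wiener spaces with a growing strip of analyticity goes back to Duchon and Robert \cite{DR}.

\subsection{Outline of the paper}
Section \ref{sec:muskat} derives the scalar equation, and Section \ref{sec:fun} contains the contraction argument. Its hypotheses are checked for the models in Section \ref{sec:lub} and for the Muskat problem in Section \ref{sec:ell}, where the symbols of the two are also compared. Section \ref{sec:just} states and proves the theorems.

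\section{One-phase Muskat problem}\label{sec:muskat}

\subsection{Parameters and unknowns}
From now on we assume
\begin{equation}\label{H}
b>1\ \text{ if }\sigma=1,\qquad b\ge2\mu\ \text{ if }\sigma=-1,\qquad 0\le\nu\le\tfrac14(b-\sigma).
\end{equation}
In particular $\mu\le b$. The letter $C$ denotes absolute constants, and we set
\[
\delta=\sqrt\mu,\qquad\theta=\frac{b-\sigma}{b+1}\in(0,1],\qquad\eta=\eps\zeta,\qquad h=1+\eta .
\]
The first line of \eqref{muskat} becomes $\eta_t+Q_x=0$, with flux $Q=\int_{-1}^\eta\Phi_x\,dz$. Let $\psi$ be the value of $\Phi$ on the surface and $f=\psi_x$. The curvature is the derivative of $\eta_x(1+\mu\eta_x^2)^{-1/2}$, so for $\delta|\eta_x|<1$ the binomial series gives
\begin{equation}\label{f}
f=\sigma\eta_x+b\eta_{xxx}+b\sum_{r\ge3,\ r\text{ odd}}c_r\,\delta^{r-1}\partial_{xx}(\eta_x^r),\qquad|c_r|\le1 .
\end{equation}

\subsection{The complex velocity on a fixed strip}
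For functions of $y\in(-1,1)$ put
\[
\langle u\rangle=\frac12\int_{-1}^1u\,dy,\qquad Ju(y)=\frac12\int_{-1}^1\operatorname{sgn}(y-y')\,u(y')\,dy' .
\]
Thus $Ju$ is the primitive of $u$ that takes opposite values at $y=\pm1$. It satisfies $|Ju|\le\langle|u|\rangle$, and $J$ exchanges even and odd functions.

\begin{lemma}\label{lem:U}
Let $\eta\in C^3(\T)$ with $h>0$. Let $\Phi\in H^1$ solve the last three lines of \eqref{muskat}, and extend it evenly across $z=-1$. Then
\[
U(x,y)=\big(\Phi_x-\tfrac i\delta\Phi_z\big)\big(x,-1+yh(x)\big)
\]
belongs to $L^2(\T\times(-1,1))$ and, in the sense of distributions,
\begin{equation}\label{U}
Q=h\langle U\rangle,\qquad U=f+i\delta\mathcal BU,\qquad\text{where }\ \mathcal BU=\partial_xJ(hU)-yh_xU .
\end{equation}
\end{lemma}

\begin{proof}
The formula for $Q$ holds because $\Phi_x$ is even and $\Phi_z$ is odd about $z=-1$. Let $F(x,y)$ be the value of $\Phi+i\delta\int_{-1}^z\Phi_x\,dz'$ at $z=-1+yh(x)$. Laplace's equation and the chain rule give
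\[
F_y=i\delta hU,\qquad F_x=(1+i\delta yh_x)U .
\]
By parity $F(x,1)+F(x,-1)=2\psi$, so $F=\psi+i\delta J(hU)$. Now differentiate in $x$.
\end{proof}

\section{Functional framework}\label{sec:fun}

\subsection{Weighted Wiener norms}
Surface profiles are real with zero mean, so their frequencies range over $\mathbb Z\setminus\{0\}$. For an even function $\rho\ge0$ and a profile $v$ at time $t$, with $t=0$ for initial data, we write
\[
|v|_\rho=\sum_{n\ne0}\rho(n)e^{\nu t|n|}|\widehat v(n)| .
\]
We call $\rho$ a \emph{weight of order $s$} if it is nondecreasing on $[1,\infty)$ and $\rho(kn)\le k^s\rho(n)$ for $k,n\ge1$. Set
\[
w(n)=\max\{1,\delta|n|\},\qquad p(n)=n^2+bn^4,\qquad R=\frac\theta{1200}.
\]
Below, $\omega$ stands for $w$ or for the constant $\one$. Both are weights of order $1$. For $|n|\ge1$ we have $\omega(n)\le|n|$, and \eqref{H} gives
\begin{equation}\label{coer}
\theta p(n)\le bn^4-\sigma n^2\le p(n),\qquad\nu|n|\le\frac\theta4(1+b)|n|\le\frac\theta4\,\frac{p(n)}{\omega(n)} .
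\end{equation}

The $k$-linear operator with \emph{symbol} $m$ is
\[
M(v_1,\dots,v_k)=\sum_{n_1,\dots,n_k}m(n_1,\dots,n_k)\,\widehat v_1(n_1)\cdots\widehat v_k(n_k)\,e^{i(n_1+\dots+n_k)x}.
\]
In a bound on a symbol, $N$ is always the largest modulus of its arguments, and
\[
\Pi_\omega=\omega(n_1)\cdots\omega(n_k)/\omega(N)\ge1 .
\]

\begin{lemma}\label{lem:mult}
If $|m|\le a(N)\Pi_\omega$ with $a\ge0$ even, and $\rho$ is a weight of order $s$, then
\[
|M(v_1,\dots,v_k)|_\rho\le k^s\sum_{j=1}^k|v_j|_{\rho a}\prod_{j'\ne j}|v_{j'}|_\omega .
\]
\end{lemma}

\begin{proof}
For $n=n_1+\dots+n_k\neq0$ we have $\rho(n)\le k^s\rho(N)$ and $e^{\nu t|n|}\le\prod_je^{\nu t|n_j|}$. Split the sum according to an index $j$ with $|n_j|=N$.
\end{proof}

\subsection{A class of parabolic equations}

\begin{definition}
Consider an equation
\begin{equation}\label{abs}
\eta_t+\ell(D)\eta=\mathcal N(\eta)=\sum_{k\ge2}M_k(\eta,\dots,\eta),
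\end{equation}
where $\ell(D)$ is a real even Fourier multiplier and $\mathcal N$ preserves real zero-mean functions. It is \emph{of class $\omega$} if $\ell$ and the symbols $m_k$ of $M_k$ satisfy
\[
\frac{3\theta}4\,\frac p\omega\le\ell\le2p,\qquad|m_k|\le9^{k-1}\frac{p(N)}{\omega(N)}\,\Pi_\omega .
\]
A \emph{small solution} is a distributional solution $\eta\in L^1_{\rm loc}([0,\infty);\A^4_0)$ such that $\sum_n\omega(n)|\widehat\eta(t,n)|\le R$ for all $t$.
\end{definition}

We use the space-time norms
\[
\|v\|_{\rho,\omega}=\sup_{t\ge0}\Big(|v(t)|_\rho+\frac\theta2\int_0^t|v|_{\rho p/\omega}\,dt'\Big),\qquad\|v\|_\omega=\|v\|_{\omega,\omega}.
\]
Since $b(1+|n|)^4\le16p(n)$ for $n\neq0$, they satisfy
\begin{equation}\label{Enorm}
E_{2\theta b}(v)\le2\|v\|_\one\le2\|v\|_w .
\end{equation}

\begin{proposition}\label{prop:abs}
Let \eqref{abs} be of class $\omega$ and $|\eta_\ini|_\omega\le\frac45R$.
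\begin{enumerate}
\item[(i)] There is exactly one small solution $\eta$ with datum $\eta_\ini$, and $\|\eta\|_\omega\le R$.
\item[(ii)] For every weight $\rho\le\omega$ of order $4$, $\ \|\eta\|_{\rho,\omega}\le3|\eta_\ini|_\rho$.
\item[(iii)] If $v_t+\ell(D)v=\mathcal N(v)+g$, $v(0)=\eta_\ini$ and $\|v\|_\omega\le R$, then
\[
\|v-\eta\|_\omega\le2\int_0^\infty|g|_\omega\,dt .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{coer}, $\ell-\nu|n|\ge\frac\theta2\,p/\omega$. If $v_t+\ell(D)v=g$, we differentiate $e^{\nu t|n|}|\widehat v(n)|$, integrate in time and sum in $n$ to get
\begin{equation}\label{lin}
\|v\|_{\rho,\omega}\le|v(0)|_\rho+\int_0^\infty|g|_\rho\,dt .
\end{equation}
Put $\Theta_j=\frac2\theta\sum_{k\ge2}k^j(9R)^{k-1}$. Since $k^5\le32^{k-1}$,
\[
\Theta_5\le\frac2\theta\,\frac{288R}{1-288R}\le\frac{576}{912}<\frac23,\qquad\text{hence}\quad\Theta_3\le\frac16,\quad\Theta_2\le\frac1{12}.
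\]
For a weight $\rho$ of order $s$, Lemma \ref{lem:mult} gives
\begin{align}
\int_0^\infty|\mathcal N(v)|_\rho\,dt&\le\Theta_{s+1}\|v\|_{\rho,\omega}&&\text{if }\sup_t|v|_\omega\le R,\label{tame}\\
\int_0^\infty|\mathcal N(v)-\mathcal N(\tilde v)|_\omega\,dt&\le\Theta_3\|v-\tilde v\|_\omega&&\text{if }\|v\|_\omega,\|\tilde v\|_\omega\le R.\label{lip}
\end{align}
For \eqref{lip}, change the $k$ arguments of $M_k$ one at a time.

As $\frac45+\frac1{12}<1$, the Duhamel map is a contraction of the ball $\|v\|_\omega\le R$, which gives existence. For uniqueness use the same estimates with $\nu=0$ on a bounded time interval. Any small solution has finite norm there, and \eqref{lin}, \eqref{tame} give $\|\eta\|_\omega\le\frac45R+\frac1{12}\|\eta\|_\omega$. So it lies in the ball and is the fixed point.

In (ii), the norm $\|\eta\|_{\rho,\omega}$ is finite because $\rho\le\omega$, and it is at most $|\eta_\ini|_\rho+\frac23\|\eta\|_{\rho,\omega}$ by \eqref{lin} and \eqref{tame}. For (iii), apply \eqref{lin} to $v-\eta$ and use \eqref{lip}.
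\end{proof}

\section{Lubrication approximations}\label{sec:lub}

Iterating \eqref{U} suggests approximating $Q$ by partial sums of $\sum_\alpha\delta^\alpha Q_\alpha[f]$, where $Q_\alpha[f]=h\langle(i\mathcal B)^\alpha f\rangle$. We compute the first terms for arbitrary smooth $h(x)$ and $f(x)$. From $J1=y$ and $Jy=\frac12(y^2-1)$ we get
\[
\mathcal Bf=yhf_x,\qquad\mathcal B^2f=\tfrac12(y^2-1)(h^2f_x)_x-y^2hh_xf_x .
\]
Since $\mathcal B$ reverses parity in $y$, it follows that
\begin{equation}\label{Qalpha}
Q_0[f]=hf,\qquad Q_2[f]=\tfrac13(h^3f_x)_x,\qquad Q_1=Q_3=0 .
\end{equation}
Therefore \eqref{model} is exactly the equation
\begin{equation}\label{model2}
\eta_t+\partial_x\big(Q_0[\sigma\eta_x+b\eta_{xxx}]+\chi\mu\,Q_2[\sigma\eta_x]\big)=0 .
\end{equation}

\begin{proposition}\label{prop:model}
Equation \eqref{model2} is of class $\one$.
\end{proposition}

\begin{proof}
Its linear part is $\ell^\app=bn^4-\sigma n^2+\chi\sigma\frac\mu3n^4$. By \eqref{H} and \eqref{coer}, $\frac56\theta p\le\ell^\app\le\frac43p$. The term with $Q_0$ contributes a bilinear symbol bounded by $2p(N)$. The term with $Q_2$ contributes $k$-linear symbols, $2\le k\le4$, bounded by $\mu k^2N^4\le k^2p(N)$. Finally, $2+k^2\le9^{k-1}$.
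\end{proof}

\section{Elliptic estimate for the flux}\label{sec:ell}

The only elliptic estimate we need concerns an ordinary differential equation. Lebesgue norms on $(-1,1)$ are taken with the measure $dy/2$.

\begin{lemma}\label{lem:ode}
For $\xi\in\mathbb R$, the operator $I+\xi J$ is invertible on $L^1(-1,1)$ and on $L^2(-1,1)$. In both spaces
\[
\|(I+\xi J)^{-1}\xi J\|\le1,\qquad\|(I+\xi J)^{-1}\|\le2,\qquad(I+\xi J)^{-1}1=\frac{e^{-\xi y}}{\cosh\xi}.
\]
\end{lemma}

\begin{proof}
Let $G(s)=\xi e^{\xi(1-s)}/(2\cosh\xi)$ for $0<s<2$, extended by $G(s+2)=-G(s)$. It jumps by $\xi$ at $s=0$. Hence $v(y)=\int_{-1}^1G(y-y')u(y')\,dy'$ satisfies $v'+\xi v=\xi u$ and $v(1)+v(-1)=0$. This says $v=\xi J(u-v)$, that is, $(I+\xi J)(u-v)=u$. Since $\int_0^2|G|=|\tanh\xi|\le1$, Young's inequality gives $\|v\|\le\|u\|$.

For a constant $c$, the equation $u+\xi Ju=c$ means $u'=-\xi u$ and $u(1)+u(-1)=2c$. This gives injectivity and the last formula. Both bounds follow, because $v=(I+\xi J)^{-1}\xi Ju$.
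\end{proof}

\begin{proposition}\label{prop:flux}
There are symbols $q_l(n_0,\dots,n_l)$ such that, for $\eta\in\A^4_0$ with $|\eta|_w\le R$,
\begin{equation}\label{Qseries}
Q=\sum_{l\ge0}\ \sum_{n_0,\dots,n_l}q_l\,\widehat f(n_0)\widehat\eta(n_1)\cdots\widehat\eta(n_l)\,e^{is_lx},\qquad s_l=n_0+\dots+n_l .
\end{equation}
They satisfy
\begin{equation}\label{q}
q_0=\frac{\tanh(\delta n_0)}{\delta n_0},\qquad|q_l|\le\frac43\,3^l\,\frac{w(n_1)\cdots w(n_l)}{w(n_0)} .
\end{equation}
Moreover, the part of $Q_\alpha[f]$ of degree $l$ in $\eta$ has a symbol $q_{l,\alpha}$ such that
\begin{equation}\label{taylor}
\Big|q_l-\sum_{\alpha<\beta}\delta^\alpha q_{l,\alpha}\Big|\le2\cdot3^l\big(3(l+1)\delta N\big)^\beta\qquad\text{if }\delta N\le1,\ \beta\in\{2,4\}.
\end{equation}
\end{proposition}

\begin{proof}
On the mode $e^{inx}$, the operator $P=I-i\delta\partial_xJ$ acts as $I+\delta nJ$. So \eqref{U} reads
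\[
U=P^{-1}f+SU,\qquad SU=i\delta P^{-1}\big(\partial_xJ(\eta U)-y\eta_xU\big).
\]
By Lemma \ref{lem:ode} and Plancherel's theorem, the norm of $S$ on $L^2$ is at most $\|\eta\|_\infty+2\delta\|\eta_x\|_\infty\le3R<1$. Hence $U=\sum_lS^lP^{-1}f$.

Expand $f\in C^1$ and $\eta$ in Fourier series. Then $S^lP^{-1}f$ has the form of the inner sum in \eqref{Qseries}, with a symbol $u_l(y)$ determined by
\begin{equation}\label{rec}
(I+\delta s_0J)u_0=1,\qquad(I+\delta s_jJ)u_j=(\delta n_jy-\delta s_jJ)u_{j-1}.
\end{equation}
Lemma \ref{lem:ode} gives
\[
\|u_0\|_{L^1}=\langle u_0\rangle=\frac{\tanh(\delta n_0)}{\delta n_0}\le\frac1{w(n_0)},
\]
\[
\|u_j\|_{L^1}\le(1+2\delta|n_j|)\|u_{j-1}\|_{L^1}\le3w(n_j)\|u_{j-1}\|_{L^1}.
\]
Since $Q=(1+\eta)\langle U\rangle$, we obtain \eqref{Qseries} and \eqref{q} with $q_l=\langle u_l+u_{l-1}\rangle$, where $u_{-1}=0$.

For the vector $u=(u_0,\dots,u_l)$, the recursion \eqref{rec} says $u=\mathbf e+\delta Bu$. Here $\mathbf e=(1,0,\dots,0)$, and
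\[
(Bu)_j=n_jyu_{j-1}-s_jJ(u_j+u_{j-1})
\]
is the action of $i\mathcal B$ on symbols. Thus
\[
u=\sum_{\alpha<\beta}\delta^\alpha B^\alpha\mathbf e+\delta^\beta B^\beta u,
\]
and we take $q_{l,\alpha}=\langle(B^\alpha\mathbf e)_l+(B^\alpha\mathbf e)_{l-1}\rangle$. In the norm $\max_j\|u_j\|_{L^1}$ we have $\|B\|\le3(l+1)N$, and $\|u\|\le3^l$ if $\delta N\le1$. This proves \eqref{taylor}.
\end{proof}

\begin{proposition}\label{prop:muskat}
For $\eta\in\A^4_0$ with $|\eta|_w\le R$, the Muskat equation $\eta_t+Q_x=0$ has the form \eqref{abs} and is of class $w$.
\end{proposition}

\begin{proof}
Insert \eqref{f} into \eqref{Qseries}. The linear part is $\ell=q_0(n)(bn^4-\sigma n^2)$. It obeys the required bounds by \eqref{coer}, because $\tanh1>\frac34$ gives $\frac3{4w}\le q_0\le\frac1w$.

Let $f_r(n'_1,\dots,n'_r)$ be the symbol of the part of \eqref{f} of degree $r$. Put $N'=\max_j|n_j'|$ and $n_0=\sum_jn'_j$. Then
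\begin{equation}\label{fr}
|f_1|\le p(N')/N',\qquad|f_r|\le b\,n_0^2\,\delta^{r-1}|n'_1\cdots n'_r|\quad(r\ge3).
\end{equation}
We have $n_0^2/w(n_0)\le r^2N'^2/w(N')$. Using also $\delta|n'_j|\le w(n'_j)$ for all frequencies but a largest one, we get for every odd $r$
\[
\frac{|f_r|}{w(n_0)}\le r^2\Lambda(N')\,w(n_1')\cdots w(n'_r),\qquad\Lambda(x)=\frac{p(x)}{x\,w(x)^2}.
\]
The function $\Lambda$ equals $x+bx^3$ for $x\le1/\delta$ and $(x^{-1}+bx)/\mu$ for $x\ge1/\delta$. It is nondecreasing because $b\ge\mu$.

The symbol $m_k$ is the sum of the products $q_{k-r}f_r$ over odd $r\le k$, multiplied by the symbol of $-\partial_x$, whose modulus is at most $kN$. By \eqref{q} and $\Lambda(N')\le\Lambda(N)$,
\[
|m_k|\le A_k\,\frac{p(N)}{w(N)}\,\Pi_w,\qquad A_k=\frac43\,k\sum_{r\le k,\ r\text{ odd}}r^23^{k-r}.
\]
Since $r^2\le3^{r-1}$ for odd $r$, we have $A_k\le\frac43k\lceil k/2\rceil3^{k-1}\le9^{k-1}$ for $k\ge2$. By Lemma \ref{lem:mult}, these bounds also make the rearranged series absolutely convergent. Finally, $Q_x$ is real with zero mean.
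\end{proof}

We now compare the symbols $m_k$ of the Muskat equation with the symbols $m_k^\app$ of \eqref{model2}, including $m_1=-\ell$ and $m_1^\app=-\ell^\app$. We symmetrize all of them. This preserves the bounds above, and a symmetric symbol is determined by the map $\eta\mapsto M(\eta,\dots,\eta)$. Set
\begin{equation}\label{rho}
\rho_0(n)=\min\{\mu n^2,\sqrt\mu\,|n|\},\qquad\rho_1(n)=\frac{bn^2}{1+bn^2}\,\rho_0(n).
\end{equation}
These are weights of order $4$, and $\rho_1\le\rho_0\le w$.

\begin{proposition}\label{prop:defect}
For $\chi\in\{0,1\}$ and $k\ge1$,
\[
|m_k-m_k^\app|\le C\,9^k\rho_\chi(N)\,\frac{p(N)}{w(N)}\,\Pi_w .
\]
\end{proposition}

\begin{proof}
If $\delta N\ge1$, then $bN^2\ge1$ and so $\rho_\chi(N)\ge w(N)/2$. In this case each of the two symbols satisfies the bound, by Propositions \ref{prop:model} and \ref{prop:muskat}.

Let $\delta N\le1$. The bound to be proved is $C9^k\mu N^2p(N)$ for $\chi=0$, and the smaller quantity $C9^k\mu bN^6$ for $\chi=1$. For $r\ge3$, \eqref{fr} gives $|f_r|\le r^2\mu bN^5$, so these terms contribute at most $A_k\mu bN^6$ to $m_k$. Before symmetrization, the term $r=1$ is
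\[
s_{k-1}\,q_{k-1}\,(\sigma n_0-bn_0^3),\qquad|s_{k-1}|\le kN .
\]
Apply \eqref{taylor} with $\beta=2$ in the part containing $b$, and with $\beta=2+2\chi$ in the part containing $\sigma$. By \eqref{Qalpha} and \eqref{model2}, the retained terms symmetrize to $m_k^\app$. The error is at most
\[
Ck^53^k\big(\mu bN^6+(\mu N^2)^{1+\chi}N^2\big).
\]
This suffices, since $\mu\le b$ and $k^53^k\le C9^k$.
\end{proof}

\section{Rigorous justification of the models}\label{sec:just}

\begin{theorem}\label{thm:main}
Assume \eqref{H} and let $\chi\in\{0,1\}$. Let $\zeta_\ini$ be real with zero mean and
\[
\eps\sum_n\max\{1,\sqrt\mu\,|n|\}\,|\widehat\zeta_\ini(n)|\le\frac\theta{1500}.
\]
Then \eqref{muskat} and \eqref{model} have unique global solutions $\zeta^\MU$ and $\zeta^\app$ with datum $\zeta_\ini$ for which $\eps\zeta^\MU$ and $\eps\zeta^\app$ are small solutions. With $\rho_\chi$ as in \eqref{rho},
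\[
E_{2\theta b}(\zeta^\MU-\zeta^\app)\le\frac C\theta\sum_n\rho_\chi(n)\,|\widehat\zeta_\ini(n)| .
\]
\end{theorem}

\begin{proof}
The hypothesis is $|\eta_\ini|_w\le\frac45R$, so existence and uniqueness follow from Propositions \ref{prop:abs}(i), \ref{prop:model} and \ref{prop:muskat}. The function $\eta=\eps\zeta^\MU$ satisfies $\|\eta\|_\one\le\|\eta\|_w\le R$. It solves \eqref{model2} with the right-hand side
\[
g=\sum_{k\ge1}(M_k-M_k^\app)(\eta,\dots,\eta).
\]
Proposition \ref{prop:defect}, Lemma \ref{lem:mult} and Proposition \ref{prop:abs}(ii) give
\[
\int_0^\infty|g|_\one\,dt\le C\sum_{k\ge1}k\,9^kR^{k-1}\int_0^\infty|\eta|_{\rho_\chi p/w}\,dt\le\frac C\theta\|\eta\|_{\rho_\chi,w}\le\frac C\theta|\eta_\ini|_{\rho_\chi}.
\]
Apply Proposition \ref{prop:abs}(iii) to \eqref{model2}, use \eqref{Enorm} and divide by $\eps$.
\end{proof}

\subsection{The approximation at order $O(\mu)$}
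Let $\sigma=1$. Since $1-\Bo\le2\theta$, condition \eqref{small} implies
\begin{equation}\label{small2}
\eps|\zeta_\ini|_{1,0}\le\frac\theta{1560},\qquad|\zeta_\ini|_{1,0}\le2\theta\sqrt\mu .
\end{equation}
Thus Theorem \ref{thm:main} applies. Its solutions are those considered in \cite[Theorems 1--3]{BG}. Indeed, the latter lie in $L^1_{\rm loc}\A^4_0$, and their energy inequalities bound $|\zeta^\MU(t)|_{1,0}$ and $|\zeta^\app(t)|_{0,0}$ by $|\zeta_\ini|_{1,0}$. They therefore belong to our uniqueness class.

\begin{theorem}\label{thm:first}
Let $\sigma=1$, $\chi=0$, $0<\Bo<1$, $0<\mu<1$ and $0\le\nu\le\frac14(b-1)$. If $\zeta_\ini$ has zero mean and satisfies \eqref{small}, then
\[
E_{b-1}(\zeta^\MU-\zeta^\app)\le C\mu .
\]
If only $\eps|\zeta_\ini|_{1,0}\le\theta/1500$ is assumed in place of \eqref{small}, the left-hand side is at most $C\theta^{-1}\mu\,|\zeta_\ini|_{2,0}$.
\end{theorem}

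\begin{proof}
We have $b-1\le2\theta b$. In Theorem \ref{thm:main}, use $\rho_0\le\sqrt\mu|n|$ and \eqref{small2} for the first claim, and $\rho_0\le\mu n^2$ for the second.
\end{proof}

\subsection{The approximation at order $O(\mu^{3/2})$}
Now let $\chi=1$ and $b=\sqrt\mu/\bo$. Condition \eqref{small} can hold only if $b>1$, that is, $\mu>\bo^2$. The next theorem covers this whole range.

\begin{theorem}\label{thm:second}
Let $\sigma=1$, $\bo^2<\mu<1$ and $0\le\nu\le\frac14(b-1)$. If $\zeta_\ini$ has zero mean and satisfies \eqref{small}, then
\[
E_{b+\mu/3-1}(\zeta^\MU-\zeta^\app)\le\frac C\bo\,\mu^{3/2}.
\]
\end{theorem}

\begin{proof}
Let $v=\zeta^\MU-\zeta^\app$. Since $\rho_1\le\rho_0$, the previous proof gives $E_{b-1}(v)\le C\mu\le C\mu b=C\mu^{3/2}/\bo$. Proposition \ref{prop:abs}(ii), applied to each solution with $\rho=\omega$, gives $\|v\|_\one\le6|\zeta_\ini|_w\le12\theta\sqrt\mu$. By \eqref{Enorm}, the remaining term $\frac\mu{192}\int_0^\infty|v|_{4,\nu t}\,dt$ is then at most $C\mu^{3/2}$, and $\bo<1$.
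\end{proof}

\subsubsection{The stable case}
Here $\mu$ may tend to zero with $\bo$ fixed.

\begin{theorem}\label{thm:stable}
Let $\sigma=-1$, $\bo>0$, $0<\mu\le\min\{\bo^2,1/(4\bo^2)\}$ and $0\le\nu\le b/2$. If $\zeta_\ini$ has zero mean and $\eps|\zeta_\ini|_{1,0}\le1/1500$, then
\[
E_{b-\mu/3}(\zeta^\MU-\zeta^\app)\le C\min\Big\{\mu\,|\zeta_\ini|_{2,0},\ \frac{\mu^{5/4}}{\sqrt\bo}\,|\zeta_\ini|_{3,0},\ \frac{\mu^{3/2}}\bo\,|\zeta_\ini|_{4,0}\Big\}.
\]
In particular, the error is $O(\mu^{3/2})$ if $|\zeta_\ini|_{2,0}=O(\sqrt\mu)$ or if $|\zeta_\ini|_{4,0}=O(1)$.
\end{theorem}

\begin{proof}
We have $2\mu\le b\le1$ and $\theta=1$, so \eqref{H} holds. Apply Theorem \ref{thm:main} with $\rho_1\le\mu n^2\min\{1,\sqrt b\,|n|,bn^2\}$.
\end{proof}

\begin{remark}\label{rem:sharp}
Theorem 7 of \cite{BG} states the rate $\mu^{3/2}$ in the stable case for data in $\A^3_0$ that satisfy \eqref{small}. As printed, no datum satisfies this condition when $\mu\le\bo^2$. If one deletes the factor $1-\Bo$, the rate fails even for data bounded in $\A^3_0$, as we now show.

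Fix $\bo$, $\eps$ and a small $a>0$. For large integers $n$ take
\[
\mu=n^{-4},\qquad\zeta_\ini=a\,n^{-3}\cos(nx).
\]
Then $|\zeta_\ini|_{1,0}\le2a\sqrt\mu$ and $|\zeta_\ini|_{3,0}\le8a$. By Proposition \ref{prop:abs}(ii), each solution is $O(n^{-3})$ in its norm $\|\cdot\|_\omega$. By Lemma \ref{lem:mult} and \eqref{lin}, each is therefore within $O(n^{-6})$ of the solution of its linearized equation. At time $t=n^{-2}$,
\[
t\,\ell(n)=\Big(1+\frac1\bo\Big)\Big(1-\frac1{3n^2}\Big)+O(n^{-4}),\qquad t\,\ell^\app(n)=1+\frac1\bo-\frac1{3n^2}.
\]
These exponents are bounded and differ by $(3\,\bo\,n^2)^{-1}+O(n^{-4})$. Hence
\[
|\zeta^\MU(t)-\zeta^\app(t)|_{0,0}\ge c\,n^{-5}=c\,\mu^{5/4}
\]
for large $n$, with $c>0$ independent of $n$. So the exponent $5/4$ in Theorem \ref{thm:stable} cannot be improved.
\end{remark}

\end{document}
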